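\documentclass[amsmath,amssymb,prd,onecolumn,final]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Inequalities among curvature invariants of arbitrary algebraic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound every scalar polynomial invariant of a tensor on a Lorentzian manifold, with no assumption on its rank, symmetries, or algebraic type. The bound is built from finitely many generalizations of the Kretschmann scalar. The same scalars work in all dimensions, and the constant can be brought arbitrarily close to its optimal value. For symmetric rank-2 tensors we also give explicit bounds, which extend the known inequalities to the missing Segre type $A2$ and use the least possible number of traces. In four dimensions, eight invariants bound all polynomial invariants of the Riemann tensor, while the Zakhary--McIntosh set does not.
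\end{abstract}
\maketitle

\section{Introduction}

Curvature invariants are the usual means of deciding whether curvature is large, for example near a suspected singularity. In Riemannian geometry the Kretschmann scalar is enough, because it bounds every component of the Riemann tensor. In Lorentzian geometry it can vanish while other invariants are arbitrarily large. One would like to know what should replace it.

Inequalities between invariants were obtained in the article \cite{WCI} for several families of spacetimes. Szybka, Kravetska, and Nikiel \cite{SKN} then showed that the traces $P_n=\tr\bm P^n$ of a symmetric rank-2 tensor in $D$ dimensions obey
\begin{equation}\label{old}
 P_s^{2m}\leq D^{2m-s}P_{2m}^s\;,\qquad 1\leq s<2m\;,
\end{equation}
if the Segre type is $A1$, $A3$, or $B$. The inequality can fail for type $A2$. Smoli\'c \cite{Smolic} added the bound $P_s^{2m}\leq P_{2m}^s$ for $s>2m$ and the same types. He also bounded the Zakhary--McIntosh invariants \cite{ZM} by the Kretschmann scalar in a class of four-dimensional spherically symmetric spacetimes, and asked whether some minimal invariant bounds all the others. These results restrict both the type of the tensor and the invariants being estimated.

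In this paper, we remove both restrictions. We show that the infimum of the super-energy density over all observers, which bounds every invariant, is itself given to any prescribed relative accuracy by finitely many explicit invariants, independent of $D$. For a fixed complex reductive group, the minimal norm on an orbit is known to be a limit of expressions in the invariants \cite{Zhang,FW}. Those expressions depend on the group, and hence on $D$. Uniformity in $D$ is the main point here, and it fails if the signature is unrestricted. We borrow from Franks and Walter \cite{FW} the idea of applying the Laplace method at a vector of minimal norm. Our passage to infinite dimension is in the spirit of the compactness theorem of Regts and Schrijver \cite{RS16}.

\section{Observer norms}

Let $\bm T$ be a real tensor of rank $r\geq1$ at a point of a $D$-dimensional spacetime of signature $(-+\dots+)$, where $D\geq2$. A dot denotes the full contraction of two tensors with the metric. We write $K=\bm T\cdot\bm T$, which for the Riemann tensor is the Kretschmann scalar. For a unit timelike vector $\bm u$, let $|\bm T|_u^2$ be the sum of the squared components of $\bm T$ in an orthonormal frame with $\bm e_1=\bm u$. Up to normalization, this is the super-energy density \cite{Senovilla}. We put
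\begin{equation}
 \mu=\inf_{\bm u}|\bm T|_u\;.
\end{equation}

The tensor $\bm T^{\otimes n}$ has $rn$ indices. For a Young diagram $Y$ with $rn$ boxes, let $\chi_Y$ be the corresponding character of the symmetric group, and let
$\Pi_Y=\frac{\chi_Y(1)}{(rn)!}\sum_\sigma\chi_Y(\sigma)\,\sigma$,
where $\sigma$ runs over the permutations of the indices. We define
\begin{equation}\label{KY}
 K_Y=\bm T^{\otimes n}\cdot\Pi_Y\bm T^{\otimes n}\;,\qquad
 \K_N=\max_{1\leq n\leq N}\Big(\sum_{|Y|=rn}|K_Y|\Big)^{1/n}\;.
\end{equation}
Thus $K_Y$ is the Lorentzian square of the part of $\bm T^{\otimes n}$ with symmetry type $Y$. It is a polynomial invariant of degree $2n$, and its definition does not involve $D$.

In a fixed orthonormal frame we treat tensors as arrays, with the standard Hermitian product $(\cdot\,,\cdot)$, antilinear in the first entry, and the norm $|\cdot|$. For a matrix $A$, the operator $\Gamma(A)$ applies $A$ to every index. The operator $\hat A$ applies $A$ to one index at a time and sums the results. For a complex vector $x$ we write $\theta_x=1-2xx^*$, and $\theta=\theta_{e_1}$ is the time reflection. Then $\bm T\cdot\bm T'=(\Gamma(\theta)T,T')$. The formula
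\begin{equation}
 \tr(\rho A)=(T,\hat AT)
\end{equation}
defines a real positive semidefinite matrix $\rho$ of trace $r|T|^2$. The number $(b,\rho b)$ is the sum, over the $r$ indices, of the squared norm of $T$ contracted with $\bar b$ on that index.

The first lemma is elementary. Part (c) is the standard minimal vector construction \cite{RS90,HOW}.

\begin{lemma}\label{lem1}
(a) Let $I$ be a complete contraction of $s$ copies of $\bm T$ in which exactly $\ell$ contracted pairs have both indices on the same copy. Then $|I|\leq D^{\ell/2}\mu^s$.

(b) $|K|\leq\K_N\leq\mu^2$ for every $N$.

(c) The closure of the Lorentz orbit of $T$ contains a tensor $T_0$ with $|T_0|=\mu(T_0)=\mu$. It has the same polynomial invariants as $T$, and its matrix $\rho$ commutes with $\theta$.
\end{lemma}
\begin{proof}
(a) A contraction within one copy increases the norm by a factor of at most $\sqrt D$. After performing these, attach the copies one by one, each time contracting all the shared indices. By the Cauchy--Schwarz inequality, the norm of the result is at most the product of the norms. The same argument applies to different complex tensors, with any matrices of norm at most $1$ inserted in the contracted pairs. Now take the infimum over $\bm u$.

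(b) The $\Pi_Y$ are orthogonal projectors which sum to the identity and commute with $\Gamma(\theta)$. Hence $|K_Y|\leq|\Pi_YT^{\otimes n}|^2$, and these bounds sum to $|T|^{2n}$. For $n=1$ the $K_Y$ sum to $K$.

(c) The norm attains its minimum on the closure of the orbit, which is a Lorentz invariant set. Polynomial invariants are constant on this set. For a unit vector $e\perp e_1$, stationarity under the boost generated by $e_1e^*+ee_1^*$ gives $(e_1,\rho e)=0$.
\end{proof}

To bound $\K_N$ from below we use the following averages. Let $f$ be a polynomial in $x,\bar x$ on $\C^D$, let $f_k$ be its part of degree $2k$, and let $\zeta$ denote a standard complex Gaussian vector. For $1\leq d\leq D$ we set
\begin{equation}
 \cL_d[f]=\sum_k\frac{d!}{(d+k)!}\,\E f_k(\zeta)\;.
\end{equation}
This functional is $U(D)$ invariant. Split $x=y+z$ with $y\in\C^d$ and $z\perp\C^d$, and put $\eta=1-|y|^2$. Then
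\begin{equation}\label{ball}
 \cL_d[f]=\int_{|y|\leq1}\sum_j\frac{\eta^j}{j!}\,[t^{2j}]\,\E f(y+t\zeta)\;dy\;,
\end{equation}
where $dy$ has total mass $1$, $\zeta$ is now Gaussian in $\C^{D-d}$, and $[t^{2j}]$ extracts a coefficient in the real variable $t$. Indeed, on $|y^\alpha z^\beta|^2$ both sides equal $d!\,\alpha!\,\beta!/(d+|\alpha|+|\beta|)!$, and on all other monomials both vanish.

\begin{lemma}\label{lem2}
Let $W(x)=(\Gamma(\theta)T,\Gamma(\theta_x)T)$. Then
\begin{equation}
 |\cL_d[W^n]|\leq e^{3\sqrt{rn}+3rn/d}\,\K_n^{\,n}\;.
\end{equation}
\end{lemma}
\begin{proof}
Put $q=rn$. The operator $Z=\cL_d[\theta_x^{\otimes q}]$ commutes with $U(D)$ and with permutations. By Schur--Weyl duality $Z=\sum_YF_Y\Pi_Y$, so $\cL_d[W^n]=\sum_YF_YK_Y$.

We compute $F_Y$ on the tensor product of the vectors $e_1\wedge\dots\wedge e_h$, where $h$ runs over the heights of the columns of $Y$. This gives
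\begin{equation}
 F_Y=\cL_d\Big[\prod_h\big(1-2|x_1|^2-\dots-2|x_h|^2\big)\Big]\;.
\end{equation}
In formula \eqref{ball}, a column with $h\leq d$ contributes a factor of modulus at most $1$. The remaining $p\leq q/d$ columns contribute factors $1-2|y|^2-2t^2G_h$, where $G_h$ is a sum of $h-d$ independent standard exponential variables. For $j\leq p$ we have $(\E G_h^j)^{1/j}\leq h+p$, and the numbers $h+p$ sum to at most $q+p^2$. By H\"older's inequality, the coefficient of $t^{2j}$ is at most $2^j(q+p^2)^j/j!$ in modulus. Therefore
\begin{equation}
 |F_Y|\leq\sum_j\frac{[2(q+p^2)]^j}{(j!)^2}\leq e^{2\sqrt{2(q+p^2)}}\leq e^{3\sqrt q+3q/d}\;.
\end{equation}
\end{proof}

We also need a known moment bound, which follows from the estimates of Lata{\l}a \cite{Latala}. We include a short proof. Below, $\|f\|_p=(\E|f|^p)^{1/p}$.

\begin{lemma}\label{lem3}
Let $f$ be a homogeneous polynomial of degree $a\geq1$ in $z,\bar z$. For $p\geq1$,
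\begin{equation}
 \|f(\zeta)\|_p\leq C_a\Big(p^{a/2}\sup_{|z|\leq1}|f(z)|+p^{(a-1)/2}\|f(\zeta)\|_2\Big)\;,
\end{equation}
where $C_a$ does not depend on the number of variables.
\end{lemma}
\begin{proof}
The Hermite expansion gives $\E|\nabla^if|^2\leq C_a\|f\|_2^2$. Hence there is a set of probability at least $1/2$ on which $|\nabla^if|\leq C_a'\|f\|_2$ for all $i<a$. By the Gaussian isoperimetric inequality \cite{Borell}, $\zeta$ lies within distance $t$ of this set with probability at least $1-e^{-t^2/2}$. In that event Taylor's formula gives $|f(\zeta)|\leq C_a'(1+t)^{a-1}\|f\|_2+t^a\sup_{|z|\leq1}|f|$. Integration over $t$ completes the proof.
\end{proof}

\section{Invariants}

\begin{theorem}\label{thm1}
For every rank $r$ and every $\delta>0$ there is an integer $N=N(r,\delta)$ such that, in every spacetime of every dimension $D\geq2$, each rank-$r$ tensor satisfies
\begin{equation}\label{main}
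 \K_N\leq\mu^2\leq(1+\delta)\,\K_N\;.
\end{equation}
Consequently, every complete contraction $I$ of $s$ copies of the tensor, with $\ell$ contracted pairs inside single copies, satisfies
\begin{equation}\label{main2}
 I^2\leq D^{\ell}\,\big[(1+\delta)\,\K_N\big]^s\;.
\end{equation}
\end{theorem}

\medskip
\noindent\textit{Comments.} The theorem gives the exact formula $\mu^2=\lim_{N\to\infty}\K_N$, with relative error tending to zero uniformly in $\bm T$ and $D$. The factor $1+\delta$ cannot be replaced by a number smaller than $1$, as one sees by taking $\Gamma(\theta)T=T$ and $I=K$. The proof uses compactness and gives no numerical value of $N$.

The theorem contains the inequality \eqref{old}. For a symmetric rank-2 tensor $\bm P$ with eigenvalues $\lambda_i$, Schur's inequality gives $\sum_i|\lambda_i|^{2m}\leq\mu(\bm P^m)^2$. By H\"older's inequality, for \emph{every} Segre type,
\begin{equation}
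 P_s^{2m}\leq D^{2m-s}\big[(1+\delta)\,\K_N(\bm P^m)\big]^s\;,\qquad 1\leq s<2m\;.
\end{equation}
For types $A1$, $A3$, and $B$, the canonical form of $\bm P^m$ is diagonal, possibly after an infinite boost. Then $\K_N(\bm P^m)=\mu(\bm P^m)^2=P_{2m}$ for all $N$, and the limit $\delta\to0$ is the inequality \eqref{old}.

One may replace $\K_N$ by a single polynomial. Let $k$ be a multiple of $N!$ and let $Q$ be the sum of $(\sum_{|Y|=rn}\pm K_Y)^{2k/n}$ over $n\leq N$ and over all choices of signs. Then $Q^{1/2k}/\K_N\to1$ uniformly as $k\to\infty$. This gives one answer to the question of the article \cite{Smolic}: a single invariant bounds all contractions, in all dimensions, with a nearly optimal constant.

The proof applies unchanged to a finite list of tensors of ranks at most $r$, such as the Riemann tensor and its derivatives up to a fixed order. Scalar products are then summed over the list, $\bm T^{\otimes n}$ is the list of all $n$-fold products, and $\Pi_Y$ annihilates the members whose rank is not $|Y|$. The sum in the definition \eqref{KY} runs over $|Y|\leq rn$.

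\begin{proof}
By Lemma \ref{lem1}, only the second inequality in \eqref{main} needs a proof. Suppose that it fails for some $r$ and $\delta$ and for all $N$, and put $\kappa=1/(1+\delta)<1$. The letter $C$ denotes constants depending only on $r$.

\medskip\noindent\textit{Step 1: the limiting tensor.}
By Lemma \ref{lem1}(c), there are real tensors $T_\nu$, $\nu=1,2,\dots$, such that $|T_\nu|=1$, $\K_\nu(T_\nu)\leq\kappa$, and $\rho_\nu$ commutes with $\theta$. After a spatial rotation, $\rho_\nu$ is diagonal and its spatial entries are nonincreasing. Adding zero components changes no $K_Y$, so we may assume that the dimensions satisfy $D_\nu\geq\nu$. We regard all the spaces $\C^{D_\nu}$ as subspaces of $\ell^2$.

Since $\tr\rho_\nu=r$, the entries of $\rho_\nu$ after the $d$th are at most $r/d$. Contracting one index of $T_\nu$ or $\Gamma(\theta)T_\nu$ with a vector $z\perp\C^d$ therefore gives a tensor with
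\begin{equation}\label{tail}
 \text{norm at most }\sqrt{r/d}\;|z|\;.
\end{equation}

All limits in $\nu$ are taken along a fixed free ultrafilter. Bounded sequences of tensors, with the product $\lim_\nu(X_\nu,X'_\nu)$ and modulo null sequences, form a Hilbert space. The operators $\Gamma(A)$ and $\hat A$ act on it termwise. Let $T$ be the class of $(T_\nu)$ and let $\rho=\lim_\nu\rho_\nu$. This limit holds in the operator norm, so $(T,\hat AT)=\tr(\rho A)$ for $A$ of finite rank. Let $W_\nu$ and $W=\lim_\nu W_\nu$ be the functions of Lemma \ref{lem2} for $T_\nu$ and $T$.

We will show that for each sufficiently large $d$ there is a constant $c>0$ such that
\begin{equation}\label{goal}
 \Lambda_n:=\lim_\nu\cL_d[W_\nu^n]\quad\text{satisfies}\quad|\Lambda_n|\geq c\,n^{-d-1}
\end{equation}
for all large multiples $n$ of $(2r)!$. Lemma \ref{lem2} gives $|\Lambda_n|\leq e^{3\sqrt{rn}+3rn/d}\kappa^n$. These two bounds contradict each other once $e^{3r/d}\kappa<1$.

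\medskip\noindent\textit{Step 2: the maxima of $|W|$.}
On the unit ball of $\ell^2$ we have $|W|\leq1$, $W(e_1)=1$, and $|W(0)|\leq\kappa$. The function $W$ does not depend on the phase of its argument. By the bound \eqref{tail}, projecting the argument onto $\C^d$ changes $W$ by at most $Cd^{-1/2}$. Hence $W$ is weakly continuous on the ball. Let $\Sigma$ be the subset of the ball where $|W|=1$.

Let $v\in\Sigma$ and $\omega=W(v)$. Then $v\neq0$, and equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{sym}
 \Gamma(\theta_v)T=\omega\,\Gamma(\theta)T\;.
\end{equation}
We have $\Gamma(\theta_v)=(1-2|v|^2)^H$, where $H=\widehat{vv^*}/|v|^2$ has spectrum in $\{0,\dots,r\}$. If $|v|<1$, this operator preserves the norm of $T$ only when $HT=0$. That would give $W(v)=W(0)$, so $|v|=1$.

Equation \eqref{sym} now implies $\theta_v\rho\,\theta_v=\theta\rho\,\theta=\rho$, so $v$ is an eigenvector of $\rho$. Put $\beta=2(v,\rho v)=2(T,HT)$. Since $(-1)^H\geq1-2H$ and $(T,\Gamma(\theta_v)T)=\omega W(0)$, we get $\beta\geq1-\kappa$. It follows that $\Sigma$ is a compact subset of some $\C^{d_0}$.

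For $\xi\perp v$ define $J_\xi=\xi v^*-v\xi^*$ and $x_\xi=e^{J_\xi}v$. Up to a phase, every unit vector has this form. Since $\theta_{x_\xi}=\theta_ve^{-2J_\xi}$, equation \eqref{sym} gives
\begin{equation}\label{char}
 W(x_\xi)=\omega\,(T,e^{-2\hat J_\xi}T)=\omega\,\E\,e^{2i|\xi|X}\;.
\end{equation}
Here $X$ has the spectral distribution of $i\hat J_\xi/|\xi|$ in the state $T$. It takes integer values in $[-r,r]$. Its mean is $i\tr(\rho J_\xi)/|\xi|=0$, because $v$ is an eigenvector of $\rho$.

Apply formula \eqref{char} with the base point $e_1$ and with $x_\xi\in\Sigma$. Then $e^{2i|\xi|X}$ is constant and equals $W(x_\xi)$. Either $X=0$ with positive probability, and $W(x_\xi)=1$, or $X$ takes two values $a>0$ and $-b<0$, and $W(x_\xi)^{a+b}=1$. Therefore
\begin{equation}\label{root}
 W^{(2r)!}=1\quad\text{on }\Sigma\;.
\end{equation}
For any $v\in\Sigma$, formula \eqref{char} and the identity $\Gamma(\theta_v\theta_{\sqrt{1-\eta}\,v})=(1-2\eta)^H$ give
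\begin{equation}\label{local}
 \frac{W(x_\xi)}{\omega}=1-2|\hat J_\xi T|^2\big(1+O(|\xi|)\big)\;,\qquad
 \frac{W(\sqrt{1-\eta}\,v)}{\omega}=1-\beta\eta+O(\eta^2)\;.
\end{equation}

Let $\tau(x)$ be the distance from $x$ to $\Sigma$. We claim that there is a constant $c_0>0$ such that
\begin{equation}\label{gap}
 |W(x)|\leq1-c_0\big(1-|x|^2+\tau(x)^2\big)\qquad\text{on the unit ball of }\ell^2\;.
\end{equation}
Fix $v\in\Sigma$ and take $\xi\perp\C^d$ with $d\geq d_0$. By the bound \eqref{tail}, $|\widehat{v\xi^*}\,T|\leq r^{3/2}d^{-1/2}|\xi|$. The commutator $[v\xi^*,\xi v^*]=|\xi|^2vv^*-\xi\xi^*$ gives $|\widehat{\xi v^*}\,T|^2\geq(\beta/2-r/d)|\xi|^2$. Thus the real linear map $\xi\mapsto\hat J_\xi T$ is bounded below on a closed subspace of finite codimension. Its range is closed, so $|\hat J_\xi T|$ is at least a positive constant times the distance from $\xi$ to its kernel. For $\xi_0$ in the kernel we have $x_{\xi_0}\in\Sigma$, and $|x_\xi-x_{\xi_0}|\leq|\xi-\xi_0|$.

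The first expansion in \eqref{local} now proves the estimate \eqref{gap} for unit vectors near $v$. By the second expansion and continuity, the derivative of $\log|W|$ with respect to $\eta$ is at most $-(1-\kappa)/2$ near $v$. This extends the estimate to a neighborhood of $v$ in the ball. Finitely many such neighborhoods cover $\Sigma$. Finally, if $|W(x_k)|\to1$, then a subsequence of $x_k$ converges weakly to a point of $\Sigma$. The limit is a unit vector, so the convergence is in norm. Hence $|W|$ is bounded away from $1$ outside these neighborhoods, which proves the claim.

\medskip\noindent\textit{Step 3: the remaining directions.}
Fix $d\geq d_0$. For $y\in\C^d$ and $z\perp\C^d$ write
$W_\nu(y+tz)=\sum_{a=0}^{2r}t^aw_{\nu a}(y,z)$.
For $a\geq1$ and $|y|\leq1$, the functions $w_{\nu a}$ and their first derivatives in $y$ satisfy
\begin{equation}\label{two}
 \sup_{|z|\leq1}|w_{\nu a}(y,z)|\leq Cd^{-1/2}\;,\qquad\|w_{\nu a}(y,\zeta)\|_2\leq C\;.
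\end{equation}
The first bound follows from the estimate \eqref{tail}. For the second, note that $x$ is contracted only with $\Gamma(\theta)T_\nu$, and $\bar x$ only with $T_\nu$. Wick's theorem expresses $\E|w_{\nu a}|^2$ as a sum of at most $C$ contractions of four tensors. Since $\zeta$ is paired only with $\bar\zeta$, no pair lies on a single tensor. The proof of Lemma \ref{lem1}(a) applies with $\ell=0$.

The coefficients of the polynomials $y\mapsto w_{\nu a}(y,\zeta)$ form a random vector of fixed length. By Lemma \ref{lem3}, its moments are bounded uniformly in $\nu$. It therefore converges in law, together with all moments. Let $w_a(y)$ be the limiting random polynomials, so that $w_0=W$ on $\C^d$.

At $v\in\Sigma$, equation \eqref{sym} gives
\begin{equation}
 w_{\nu1}(v,z)=-2\big(\Gamma(\theta_v\theta)T_\nu,\hat J_zT_\nu\big)=-2\omega\tr(\rho_\nu J_z)+o(1)|z|\;.
\end{equation}
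The trace vanishes, since $\rho_\nu$ is diagonal. The derivative bound in \eqref{two} then gives $\lim_\nu\sup_{|z|\leq1}|w_{\nu1}(y,z)|\leq Cd^{-1/2}\tau(y)$. Using Lemma \ref{lem3}, and the fact that $w_{\nu1}(y,\zeta)$ is Gaussian, we obtain for $|y|\leq1$
\begin{equation}\label{moments}
 \|w_1(y)\|_p\leq Cd^{-1/2}\tau(y)\,p^{1/2}\;,\qquad
 \|w_a(y)\|_p\leq C\big(d^{-1/2}+p^{-1/2}\big)p^{a/2}\;.
\end{equation}

We also need a reality property. For $v\in\Sigma$ let $W^v_\nu(x)=(\Gamma(\theta_v)T_\nu,\Gamma(\theta_x)T_\nu)$. The identity $\theta_x\theta_v=\theta_v\theta_{\theta_vx}$ gives $\overline{W_\nu^v(x)}=W_\nu^v(-\theta_vx)$. By equation \eqref{sym} and the Wick estimate above, the coefficients of $(W_\nu/\omega-W_\nu^v)(y+t\zeta)$ tend to zero in mean square. Hence, almost surely,
\begin{equation}
 \overline{w_a(y)/\omega}=(-1)^a\,w_a(-\theta_vy)/\omega\;.
\end{equation}
For $\xi\in\C^d$ orthogonal to $v$, the map $-\theta_v$ sends $v+\xi$ to $v-\xi$. Therefore
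\begin{equation}\label{real}
 b_1=\partial_\xi w_1(v)/\omega\quad\text{and}\quad b_2=w_2(v)/\omega\quad\text{are real random variables,}
\end{equation}
where $\partial_\xi$ is the real directional derivative.

\medskip\noindent\textit{Step 4: the Laplace estimate.}
By formula \eqref{ball},
\begin{equation}
 \Lambda_n=\int_{|y|\leq1}\sum_j\frac{\eta^j}{j!}\,c_{nj}(y)\,dy\;,\qquad
 c_{nj}=[t^{2j}]\,\E\Big(\sum_at^aw_a\Big)^n\;.
\end{equation}
For $j\geq1$, each term of $c_{nj}$ is a power of $w_0$ times $\E(w_{a_1}\cdots w_{a_k})$, with $a_i\geq1$ and $\sum a_i=2j$. Since $k\leq2j$, this expectation is at most $\prod_i\|w_{a_i}\|_{2j}$ in modulus. With $\epsilon_j=d^{-1/2}+j^{-1/2}$, the bounds \eqref{moments} give
\begin{equation}
 |c_{nj}|\leq(2j)^j\,[t^{2j}]\Big(|w_0|+C\epsilon_j(\tau t+t^2+\dots+t^{2r})\Big)^n\;.
\end{equation}
The coefficient on the right is at most the value of the polynomial at any $t>0$, divided by $t^{2j}$. Take $t^2=\alpha\eta$ with $0<\alpha\leq4e$. The estimate \eqref{gap} and $(2j)^j\leq(2e)^jj!$ yield
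\begin{equation}
 \frac{\eta^j}{j!}|c_{nj}|\leq\Big(\frac{2e}{\alpha}\Big)^j\Big[1-\big(c_0-C\epsilon_j\sqrt\alpha\big)(\eta+\tau^2)\Big]^n\;.
\end{equation}
Neither $c_0$ nor $C$ depends on $d$. If $d$ is large, we can use $\alpha=4e$ for all $j\geq d$, and a small $\alpha$ for the finitely many other $j$. Thus, for all $j\geq0$ and all $n$,
\begin{equation}\label{dom}
 \frac{\eta^j}{j!}|c_{nj}(y)|\leq C_1\,2^{-j}\,e^{-c_0n(\eta+\tau(y)^2)/2}\;.
\end{equation}
From now on $d$ is fixed, and constants with subscripts may depend on it but not on $n$.

Write $y=\sqrt{1-\sigma/n}\;\hat y$ with $|\hat y|=1$. With the normalized measure on the sphere,
\begin{equation}
 \Lambda_n=\frac dn\int\Phi_n(\hat y)\,d\hat y\;,\qquad
 \Phi_n(\hat y)=\int_0^n\Big(1-\frac\sigma n\Big)^{d-1}\sum_j\frac{\sigma^j}{j!}\,\frac{c_{nj}(y)}{n^j}\,d\sigma\;.
\end{equation}
Since $\tau(\hat y)\leq\tau(y)+\eta$, the bound \eqref{dom} implies
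\begin{equation}\label{decay}
 |\Phi_n(\hat y)|\leq C_2\,e^{-c_0n\tau(\hat y)^2/6}\;.
\end{equation}

Let $n\to\infty$ through multiples of $(2r)!$, and let $\hat y_n$ be unit vectors with $\sqrt n\,\tau(\hat y_n)$ bounded. We show that every limit point of $\Phi_n(\hat y_n)$ is a positive number. Take $v_n\in\Sigma$ nearest to $\hat y_n$, and write $\hat y_n=x_{\xi_n}$ with the base point $v_n$. Along a subsequence, $v_n\to v$ and $\sqrt n\,\xi_n\to\xi\perp v$. For fixed $\sigma$, equations \eqref{root} and \eqref{local} give
\begin{equation}
 w_0(y)^n\to\gamma\,e^{-\beta\sigma}\;,\qquad\gamma=e^{-2|\hat J_\xi T|^2}>0\;.
\end{equation}
Since $w_1(v_n)=0$, we also have $\sqrt n\,w_1(y)/w_0(y)\to b_1$ and $w_2(y)/w_0(y)\to b_2$ in every $L^p$. After the substitution $t\to t/\sqrt n$, the terms with $a\geq3$ are $o(1/n)$. Hence
\begin{equation}
 c_{nj}(y)/n^j\to\gamma\,e^{-\beta\sigma}\,\E\,[t^{2j}]\,e^{tb_1+t^2b_2}\;.
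\end{equation}
The bound \eqref{dom} permits dominated convergence in $\sigma$ and $j$, so
\begin{equation}
 \Phi_n(\hat y_n)\to\gamma\sum_j\beta^{-j-1}\,\E\,[t^{2j}]\,e^{tb_1+t^2b_2}
 =\frac\gamma\beta\;\E\Big[\cosh\Big(\frac{b_1}{\sqrt\beta}\Big)\,e^{b_2/\beta}\Big]\;.
\end{equation}
The interchange of the sum and the expectation requires $\E\exp(|b_1|/\sqrt\beta+|b_2|/\beta)<\infty$. This follows from the bounds \eqref{moments} and $\beta\geq1-\kappa$, provided that $d$ was chosen large in terms of $r$ and $\kappa$. By the property \eqref{real}, the limit is positive.

It follows that, for each fixed $A$ and all large $n$ divisible by $(2r)!$, we have $\Re\Phi_n>0$ wherever $\tau\leq A/\sqrt n$. Moreover, $\Re\Phi_n\geq c_1>0$ wherever $\tau\leq1/\sqrt n$, with $c_1$ independent of $A$.

Let $V(t)$ be the measure of the set $\{\tau\leq t\}$ on the sphere, where $t\leq1$. Choose a maximal $2t$-separated subset of $\Sigma$. The open balls of radius $t$ about its points are disjoint, and the balls of radius $(k+2)t$ cover $\{\tau\leq kt\}$. Hence $V(kt)\leq C_3k^{2d}V(t)$ for $k\geq1$, and also $V(t)\geq c_2t^{2d}$. With the bound \eqref{decay} we obtain
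\begin{equation}
 \Re\int\Phi_n\,d\hat y\geq V(n^{-1/2})\Big[c_1-C_2C_3\sum_{k\geq A}(k+1)^{2d}e^{-c_0k^2/6}\Big]\;.
\end{equation}
The bracket is positive for a large integer $A$. This proves the estimate \eqref{goal} and the theorem.
\end{proof}

For symmetric rank-2 tensors, fully explicit bounds are available. Such a tensor has real eigenvalues unless it is of Segre type $A2$, in which case there is exactly one nonreal pair $z,\bar z$ \cite{exact,SKN}. We put $\Delta_m=4(\Im z^m)^2$ for type $A2$, and $\Delta_m=0$ otherwise.

\begin{theorem}\label{thm2}
Let $\bm P$ be a symmetric rank-2 tensor of any Segre type in dimension $D\geq2$. For all integers $s,m\geq1$,
\begin{equation}\label{rank2}
 P_s^{2m}\leq D^{\max(2m-s,\,0)}\,(P_{2m}+\Delta_m)^s\;,
\end{equation}
where
\begin{align}
 \Delta_m&\leq(2+\sqrt6)\,\max\big(|P_{2m}|,\;|P_{4m}|^{1/2},\;|P_{6m}|^{1/3}\big)\;,\label{d1}\\
 \Delta_m&\leq2(2m+1)^2\max_{2m\leq k\leq2m+2}|P_k|^{2m/k}\;.\label{d2}
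\end{align}
The constant $2+\sqrt6$ is the best one independent of $D$. No two traces bound all the others in every dimension.
\end{theorem}

\medskip
\noindent\textit{Comments.} For types $A1$, $A3$, and $B$, the inequality \eqref{rank2} is exactly that of the articles \cite{SKN,Smolic}. The case $m=1$ of the bound \eqref{d2} shows that $R_2$, $R_3$, and $R_4$ control all Ricci invariants in every spacetime. Degree four is necessary, since the eigenvalues $\pm1,\pm i$ give $R_1=R_2=R_3=0$.

\begin{proof}
We have $\sum_i|\lambda_i|^{2m}=P_{2m}+\Delta_m$. The inequality \eqref{rank2} is therefore the standard comparison of the $\ell^s$ and $\ell^{2m}$ norms. For the other two bounds we may assume type $A2$ and, by homogeneity, that the maximum on the right is at most $1$.

To prove the bound \eqref{d1}, put $x=-2\Re z^{2m}$ and $y=2|z|^{4m}$, so that $\Delta_m=x+\sqrt{2y}$. Let $a_k\geq0$ be the sum of $\lambda_i^{2mk}$ over the real eigenvalues. Then
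\begin{equation}
 P_{2m}=a_1-x\;,\qquad P_{4m}=a_2+x^2-y\;,\qquad P_{6m}=a_3-x^3+\tfrac32xy\;.
\end{equation}
Since $a_2\leq a_1^2$, we obtain
\begin{equation}
 x\geq-1\;,\qquad x^2-1\leq y\leq(1+x)^2+x^2+1\;,\qquad\tfrac32xy\leq1+x^3\;.
\end{equation}
If $x\leq1/4$, then $y<3$. If $x>1/4$, the lower bound on $y$ and the last inequality give $(x-2)(x+1)^2\leq0$, so $x\leq2$. Then $y\leq2(1+x^3)/(3x)$, and this convex function is at most $3$ on $[1/4,2]$. In both cases $\Delta_m\leq2+\sqrt6$. Equality is approached as $D\to\infty$ for $z^{2m}=-1+i/\sqrt2$ and $D-2$ equal real eigenvalues with $a_1=3$.

To prove the bound \eqref{d2}, let $p(\lambda)=\lambda^m\Im z^{m+1}-\lambda^{m+1}\Im z^m$. The value $p(z)=|z|^{2m}\Im z$ is real, and so is $p$ at every other eigenvalue. Hence
\begin{equation}
 2|z|^{4m}(\Im z)^2\leq\tr p(\bm P)^2\leq\big(|\Im z^{m+1}|+|\Im z^m|\big)^2\;.
\end{equation}
Since $|\Im z^k|\leq k|z|^{k-1}|\Im z|$, this gives $\sqrt2\,|z|^m\leq2m+1$ when $|z|\geq1$. The same is obvious when $|z|<1$, and $\Delta_m\leq4|z|^{2m}$.

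Finally, let $a<b$. The values of $\cos a\alpha$ at the zeros of $\cos b\alpha$ in $(0,\pi)$ sum to zero, and the first of them is positive. So $\cos a\alpha<0$ at one of these zeros. On one side of it, define $t>0$ by $t^{b-a}=\cos b\alpha/\cos a\alpha$. The number $q=-2t^{-a}\cos a\alpha$ tends continuously to infinity as $\alpha$ approaches the zero, so it takes positive integer values. The eigenvalues $e^{\pm i\alpha}$, together with $q$ copies of $t$, give $P_a=P_b=0$, although $\bm P$ is not nilpotent.
\end{proof}

In four dimensions, a short list can be given for the full Riemann tensor. We view the Weyl spinor as an endomorphism $\Psi$ of the three-dimensional space of symmetric 2-spinors. The Ricci spinor $\Phi$ lies in the tensor product of this space with its conjugate. With a dot denoting the spinor contraction, we put
\begin{equation}
 \mathbb I=\tr\Psi^2\;,\qquad\mathbb J=\tr\Psi^3\;,\qquad m_{jk}=\Phi\cdot(\Psi^j\otimes\bar\Psi^k)\Phi\;.
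\end{equation}
Mixed invariants of this form occur in the studies of algebraic completeness \cite{CM,CZM}.

\begin{theorem}\label{thm3}
There is a constant $C$ such that the Riemann tensor of every four-dimensional spacetime satisfies
\begin{equation}\label{four}
 \mu\leq C\max\big(|R_2|^{\frac12},\,|R_3|^{\frac13},\,|R_4|^{\frac14},\,|\mathbb I|^{\frac12},\,|\mathbb J|^{\frac13},\,|m_{10}|^{\frac13},\,|m_{11}|^{\frac14},\,|m_{22}|^{\frac16}\big)\;.
\end{equation}
If $R_{ab}k^ak^b\geq0$ for all null $\bm k$, then $R_3$, $R_4$, and $m_{10}$ may be omitted, but none of the other five. Even under this condition, invariants of degree at most five do not bound $m_{22}$.
\end{theorem}
\begin{proof}
Curvature tensors with $|T|=\mu=1$ form a compact set. The condition on null vectors is closed and Lorentz invariant. By Lemma \ref{lem1}(c) and homogeneity, it is enough to show that $\mu=0$ when the listed invariants vanish.

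By Theorem \ref{thm2}, the Ricci tensor is then nilpotent. If it is zero, $\mathbb I=\mathbb J=0$ gives Petrov type III, N, or O, and a boost makes the curvature arbitrarily small. Otherwise, in a suitable Newman--Penrose tetrad, either only $\Phi_{22}$ or only $\Phi_{12}=\bar\Phi_{21}$ is nonzero \cite{exact}. Up to nonzero factors, in the first case
\begin{equation}
 m_{11}=\Phi_{22}^2|\Psi_0|^2\;,\qquad m_{22}=\Phi_{22}^2|\Psi_0\Psi_2-\Psi_1^2|^2\;.
\end{equation}
In the second case $m_{10}$ is a nonzero multiple of $\Psi_0$, and for $\Psi_0=0$ the invariant $m_{11}$ is a nonzero multiple of $|\Psi_1|^2$. In both cases $\Psi_0=\Psi_1=0$, and then $\mathbb I=6\Psi_2^2=0$. All the remaining components have negative boost weight, so $\mu=0$.

The condition on null vectors excludes the Segre types $A2$ and $B$ \cite{exact}. Then $R_2=0$ alone implies nilpotency, and the second case above does not occur.

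In each of the following examples the condition holds and exactly one of the five invariants is nonzero. For $R_2$, take constant curvature. For $\mathbb I$ and $\mathbb J$, take vacuum with the Weyl eigenvalues $1,-1,0$ and $1,e^{\pm2\pi i/3}$, respectively. For $m_{11}$, take null dust $\Phi_{22}$ with $\Psi_0$ as the only Weyl component. For $m_{22}$, take null dust with $\Psi_1$ as the only Weyl component.

In the last example, invariance under spins and boosts allows only the monomials $(|\Psi_1|^2\Phi_{22})^k$. The case $k=1$ would need an invariant linear in each of $\Psi$, $\bar\Psi$, and $\Phi$. None exists, because the representations $(2,2)$ and $(1,1)$ of the Lorentz group are inequivalent. Hence all homogeneous invariants of degrees one to five vanish, while $m_{22}$ is arbitrarily large.
\end{proof}

\section{Examples and discussion}

Suppose that the Riemann tensor, or a limit of its boosts, is invariant under a time reflection, that is, purely electric in the sense of the article \cite{HOW}. Then $\K_N=\mu^2=K$, and Lemma \ref{lem1} gives $I^2\leq D^\ell K^s$ for all contractions. This covers static spacetimes in any dimension.

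It also covers four-dimensional spherically symmetric spacetimes which are not of Segre type $A2$. There the only components are $R$, $\Phi_{00}$, $\Phi_{11}$, $\Phi_{22}$, and a real $\Psi_2$, and type $A2$ means $\Phi_{00}\Phi_{22}<0$. In the other cases a finite or infinite boost gives $\Phi_{00}=\Phi_{22}$, which makes the tensor purely electric. Thus the Kretschmann scalar bounds all polynomial invariants of the Riemann tensor, and not only the seventeen considered in the article \cite{Smolic}.

The Kerr spacetime shows why higher terms in $\K_N$ are needed. A type D Weyl tensor has minimal norm in its principal frame \cite{HOW}, so
\begin{equation}
 \mu^2=48|\Psi_2|^2=\frac{48M^2}{(r^2+a^2\cos^2\vartheta)^3}\;,\qquad K=48\Re\Psi_2^2\;.
\end{equation}
The Kretschmann scalar vanishes on hypersurfaces on which $\mu$ is positive. Theorem \ref{thm1} holds there as well. Similarly, Theorems \ref{thm1}--\ref{thm3} hold throughout the Schmidt spacetime, including the $A2$ regions where the inequality \eqref{old} was found to fail \cite{SKN}.

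The Zakhary--McIntosh invariants have degree at most five. By Theorem \ref{thm3}, all of them can vanish at a point where an invariant of degree six is arbitrarily large, even when the null energy condition holds. The example is null dust along the simple principal direction of a type III Weyl tensor. So no pointwise inequality bounds all polynomial invariants by this set.

Theorem \ref{thm1} is false if the signature is unrestricted. The cyclic shift of $\mathbb R^D$ is self-adjoint for the metric with $g_{ij}=1$ when $i+j\equiv0\pmod D$, and $g_{ij}=0$ otherwise. Its eigenvalues are the $D$th roots of unity. All its contractions of degree below $D$ vanish, whereas $P_D=D$. Hence no $N$ can serve in all dimensions. In our proof, the Lorentzian signature enters through the fact that $\theta$ reflects a single direction.

\section{Conclusions}

We have proved three theorems. Theorem \ref{thm1} shows that finitely many generalized Kretschmann scalars determine the minimal super-energy density of any tensor to any prescribed relative accuracy, uniformly in the dimension. They therefore bound all its polynomial invariants, with an asymptotically optimal constant. The inequalities of the article \cite{SKN} are the special case of a symmetric rank-2 tensor with real eigenvalues. Theorems \ref{thm2} and \ref{thm3} give short lists of controlling invariants for the Ricci tensor in any dimension and for the Riemann tensor in four dimensions.

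For the study of singularities, this means that a blow-up of any polynomial invariant of the Riemann tensor forces a blow-up of one member of a fixed finite list. No field equations or energy conditions are required. If the list stays bounded in a region, then each point has an orthonormal frame in which the curvature components obey a common bound. These frames need not be parallelly propagated.

We have not determined the growth of $N(r,\delta)$ or the best constant in the inequality \eqref{four}. Both problems remain open.

\section*{Data availability}

This work is purely analytical and involves no data.

\end{document}
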